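\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
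\DeclareMathOperator{\tr}{tr}

\title{On quasi-arithmeticity of Coxeter faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of Bogachev and Kolpakov that Coxeter faces of a quasi-arithmetic Coxeter polytope are quasi-arithmetic over the same field. It checks the definition directly, by linear algebra in $\so(n,1)$. The same argument yields their sufficient condition for a facet to be arithmetic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\HH^n$ be the hyperbolic space of dimension $n \geq 2$, and put $G = \Isom(\HH^n)$. A convex polytope $P \subset \HH^n$ is a \textit{Coxeter polytope} if all its dihedral angles are integer submultiples of $\pi$. The reflections in its facets then generate a discrete group $\Gamma(P)$, and every orbit of this group meets $P$ exactly once, cf.~\cite{Vin85}. Thus $\Gamma(P)$ is a lattice in $G$ precisely when $P$ has finite volume.

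Fix a totally real number field $\F \subset \R$, with ring of integers $\OOO_\F$. An algebraic $\F$-group $\tG$ is \textit{admissible} for $G$ if $\tG(\R) = G$, while $\tG^\sigma(\R)$ is compact for all embeddings $\sigma\colon \F \to \R$ other than the identity. Such a group is simple, in the sense that its Lie algebra is simple. We use the same notions of arithmeticity as \cite{BK}.

\begin{defn}[\cite{BHC62, Vin67}]\label{def-qa}
A lattice $\Gamma \subset G$ is \textit{quasi-arithmetic with ground field} $\F$ if $\Gamma \subset \tG(\F)$ for some admissible $\F$-group $\tG$. It is \textit{arithmetic with ground field} $\F$ if it is commensurable with $\tG(\OOO_\F)$ for some such $\tG$. These terms are applied to a Coxeter polytope $P$ whenever they apply to $\Gamma(P)$.
\end{defn}

Quasi-arithmetic groups were introduced by Vinberg \cite{Vin67}, together with a criterion that recognises them among reflection groups from the Gram matrix of $P$. By the work of Borcherds \cite{Bor87} and Allcock \cite{Allcock}, many faces of Coxeter polytopes are again Coxeter polytopes. Bogachev and Kolpakov found that such a face can fail to be arithmetic even when $P$ is arithmetic, and proved the following.

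\begin{theo}[{\cite[Theorem 1.4]{BK}}]\label{th-face}
Suppose that a Coxeter polytope $P \subset \HH^n$ is quasi-arithmetic with ground field $\F$. Then so is every face $P'$ of $P$ that has dimension $k$, $2 \le k \le n-1$, and is a Coxeter polytope.
\end{theo}

The proof in \cite{BK} applies Vinberg's criterion in both directions. In between, the conditions of the criterion are extended to acute-angled polytopes and carried down a flag of faces, by computing the entries, minors and cyclic products of each Gram matrix from those of the previous one.

Here we verify Definition~\ref{def-qa} for $P'$ in a single step. The Lie algebra of the plane spanned by a face is the common fixed space of some reflections of $\Gamma(P)$, so it is defined over $\F$. Applied to $P'$, this observation provides an admissible group. Applied to the facets of $P'$, it shows that the generators of $\Gamma(P')$ are $\F$-points of this group. There are no Gram matrices, auxiliary fields or induction. We use neither Vinberg's criterion, nor his description of quasi-arithmetic reflection groups by quadratic forms \cite[Lemma~7]{Vin67}, nor any density theorem.

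Some of the ideas have appeared before. The study of fields of definition through the adjoint representation is due to Vinberg \cite{Vin71}. Emery and Mila \cite[\S\S~2.1--2.2]{EM} use the fact that a hyperplane is rational if and only if its reflection is, and restrict an admissible quadratic form to such a hyperplane; for hypersurfaces in the quasi-arithmetic case, cf.\ Bogachev, Guschin and Vesnin \cite[\S~2]{BGV}. Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS} study fixed subspaces of finite groups, with planes of faces as a motivating example, and prove that finite-volume totally geodesic suborbifolds inherit both arithmeticity and quasi-arithmeticity. For a face $P'$, their theorem concerns the stabiliser of its plane in $\Gamma(P)$. By the examples of \cite{BK}, the lattice so obtained need not be commensurable with $\Gamma(P')$.

Our argument also gives the second theorem of \cite{BK}, without the computation with Chebyshev polynomials used there.

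\begin{theo}[{\cite[Theorem 1.6]{BK}}]\label{th-facet}
Suppose that a Coxeter polytope $P \subset \HH^n$, $n \geq 3$, is arithmetic with ground field $\F$, and that every dihedral angle of $P$ along a facet $P'$ is an even submultiple of $\pi$. Then $P'$ is a Coxeter polytope, and it is arithmetic with ground field $\F$.
\end{theo}

The textbook facts that we need are recalled in \textbf{\S}~\ref{sec:prel}. Theorem~\ref{th-face} is proved in \textbf{\S}~\ref{sec:th1}, and Theorem~\ref{th-facet} in \textbf{\S}~\ref{sec:th2}.

\section{Preliminaries}\label{sec:prel}

We realise $\HH^n$ as one sheet of the hyperboloid $(x,x) = -1$ in the Minkowski space $\E^{n,1}$. Then $G$ is the subgroup of $\OO(n,1)$ preserving this sheet. It acts by $(\Ad \gamma) X = \gamma X \gamma^{-1}$ on its Lie algebra $\g = \so(n,1)$ of skew-symmetric operators. For $(e,e) > 0$, let $\RR_e$ be the reflection in $e^\perp$.

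A polytope has finite volume if and only if it is the convex hull of finitely many ordinary or ideal points, cf.~\cite{Vin85}. Hence its faces of dimension at least $2$ then have finite volume, too.

For $k \geq 2$ the real Lie algebra $\so(k,1)$ is simple, so its Killing form $B(X,Y) = \tr(\ad X \ad Y)$ is non-degenerate. It is also classical\footnote{Let $\so(k) \oplus \p$ be the Cartan decomposition at a point $o \in \HH^k$, where $\p = T_o\HH^k$ and $B|_\p$ is a multiple of the metric. All Cartan decompositions are conjugate under inner automorphisms \cite[Ch.~VI, \S~2]{Knapp}. So, modulo the image of $\Ad$, any automorphism preserves $\p$ and acts on it orthogonally. Modulo the stabiliser $\OO(k)$ of $o$, it is then trivial on $\p$, and thus on $[\p,\p] = \so(k)$. An isometry in the kernel of $\Ad$ fixes $o$, the only fixed point of $\mathrm{SO}(k)$, and is trivial on $T_o\HH^k$, so it is the identity.} that $\Ad$ gives an identification
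\begin{equation}\label{eq:aut}
\Isom(\HH^k) = \Aut \so(k,1).
\end{equation}

Let $\tG$ be admissible for $G$. Its Lie algebra $\g_\F$ satisfies $\g_\F \otimes_\F \R = \g$ and is preserved by $\Ad \tG(\F)$. We call a subspace $U \subset \g$ \textit{rational} if it is spanned by $U_\F = U \cap \g_\F$. Since Gaussian elimination does not leave $\F$, a subspace given by linear equations with coefficients in $\F$ is rational.

\section{Proof of Theorem~\ref{th-face}}\label{sec:th1}

Throughout this section, $\tG$ is an admissible $\F$-group with $\Gamma(P) \subset \tG(\F)$.

\subsection{Auxiliary results}
For every $X \in \g$ we have
\begin{equation}\label{eq:fix}
(\Ad \RR_e) X = X \quad \Longleftrightarrow \quad Xe = 0.
\end{equation}
Indeed, if $X$ commutes with $\RR_e$, then $Xe \in \R e$, and $(Xe,e) = 0$ forces $Xe = 0$. Conversely, if $Xe = 0$, then $X$ preserves both eigenspaces $\R e$ and $e^\perp$ of $\RR_e$.

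For a face $Q$ of $P$ of positive dimension, let $V_Q \subset \E^{n,1}$ be its linear span, and put
$$
\g_Q = \{ X \in \g \mid X \text{ vanishes on } V_Q^\perp \} = \so(V_Q).
$$
This is the Lie algebra of the isometry group of the plane $V_Q \cap \HH^n$.

\begin{lemm}\label{lemma:rational}
The subalgebra $\g_Q$ is rational.
\end{lemm}
\begin{proof}
The space $V_Q^\perp$ is spanned by the normals $e$ to those facets of $P$ that contain $Q$. By \eqref{eq:fix}, $\g_Q$ is given by the corresponding linear equations $(\Ad \RR_e) X = X$. Their coefficients lie in $\F$, because $\RR_e \in \tG(\F)$.
\end{proof}

\subsection{The admissible group of a face}
Let $\HH^k$ be the plane spanned by $P'$, and put $\h = \g_{P'} \cong \so(k,1)$. By Lemma~\ref{lemma:rational}, $\h$ has a basis in $\h_\F$. In this basis the structure constants of $\h$, and hence the coefficients of its Killing form $B$, belong to $\F$. Let $\tH$ be the algebraic $\F$-group of automorphisms of $\h_\F$, i.e.\ of invertible matrices $A$ with $A[X,Y] = [AX,AY]$ for all $X, Y$.

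\begin{prop}\label{prop:admissible}
The group $\tH$ is admissible for $\Isom(\HH^k)$.
\end{prop}
\begin{proof}
By \eqref{eq:aut}, $\tH(\R) = \Aut \h = \Isom(\HH^k)$. For a non-identity embedding $\sigma$ we have $\tH^\sigma(\R) = \Aut \h^\sigma$, where $\h^\sigma = \h_\F \otimes_{\F,\sigma} \R$ is a subalgebra of the Lie algebra of the compact group $\tG^\sigma(\R)$. Thus $\h^\sigma$ has a Euclidean inner product for which all $\ad X$ are skew-symmetric, and its Killing form $B^\sigma$ is negative semi-definite. As $\det B^\sigma = \sigma(\det B) \ne 0$, it is definite. So $\Aut \h^\sigma$, a closed subgroup of $\OO(B^\sigma)$, is compact.
\end{proof}

\subsection{Proof of Theorem~\ref{th-face}}
Since $P'$ is a Coxeter polytope of finite volume, $\Gamma(P')$ is a lattice in $\Isom(\HH^k)$. By Proposition~\ref{prop:admissible}, it suffices to show that its generators lie in $\tH(\F)$, i.e.\ that they preserve $\h_\F$.

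Let $Q$ be a facet of $P'$, and let $u \in V_{P'}$ be its normal, so that $V_Q^\perp = V_{P'}^\perp \oplus \R u$. By \eqref{eq:fix}, the involution $\Ad \RR_u$ of $\h$ has $(+1)$-eigenspace $\g_Q$. As it preserves the non-degenerate form $B$, its $(-1)$-eigenspace is the $B$-orthogonal complement $\g_Q^\perp$ of $\g_Q$ in $\h$.

Now $Q$ is also a face of $P$, so $\g_Q$ is rational by Lemma~\ref{lemma:rational}. Then $\g_Q^\perp$ is rational as well, since $B$ has coefficients in $\F$. Therefore
$$
\h_\F = (\g_Q)_\F \oplus (\g_Q^\perp)_\F,
$$
and $\Ad \RR_u$, acting by $+1$ and $-1$ on the two summands, preserves $\h_\F$. Thus $\Gamma(P') \subset \tH(\F)$, and $P'$ is quasi-arithmetic with ground field $\F$. \qed

\subsection{Two remarks}
Neither of the following is needed for the proof.

\begin{rem}
Some authors ask an admissible group to be an $\F$-form of the algebraic group $\mathbf{PO}(k,1)$. Our $\tH$ is one unless $k = 7$, when triality adds components without real points. These may be discarded: the identity component and its coset by the $\F$-point $\Ad \RR_u$ make up an $\F$-form of $\mathbf{PO}(7,1)$ that contains $\Gamma(P')$.
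\end{rem}

\begin{rem}
If one grants that $\Gamma(P) \subset \OO(f,\F)$ for an admissible quadratic form $f$ \cite[Lemma~7]{Vin67}, the same steps can be made in $\E^{n,1}$, in the manner of \cite{EM}. The spaces $V_Q$ are rational, so each normal $u$ can be taken rational, and $\Gamma(P') \subset \OO(f|_{V_{P'}}, \F)$. This identifies the quadratic form of $P'$. Working in $\g$ removes the need to construct $f$, because $\g_\F$ is supplied by Definition~\ref{def-qa} itself.
\end{rem}

\section{Proof of Theorem~\ref{th-facet}}\label{sec:th2}

\subsection{Invariant modules}
By a \textit{full module} in an $\F$-vector space we mean a finitely generated $\OOO_\F$-submodule that spans it. In this section only, we use the following standard form of the definition of arithmeticity, cf.~\cite{BHC62, Vin71}. A lattice $\Gamma$ is arithmetic with ground field $\F$ if and only if there is an admissible $\F$-group $\tG$ such that $\Gamma \subset \tG(\F)$ and $\Ad \Gamma$ preserves a full module $L \subset \g_\F$.

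\subsection{Proof of Theorem~\ref{th-facet}}
Choose such $\tG$ and $L$ for $\Gamma(P)$, and keep the notation of \textbf{\S}~\ref{sec:th1}, with $k = n-1$. Let $\Gamma'$ be the group generated by the reflections of $\HH^{n-1}$ in the facets of $P'$.

As in \cite{BK}, we start from the dihedral stabiliser of a facet $Q$ of $P'$. If $P$ has dihedral angle $\frac{\pi}{2m}$ at $Q$, then $\Gamma(P)$ contains the rotation through $\frac{\pi}{m}$ about $Q$. Its $m$-th power is a half-turn, which preserves $\HH^{n-1}$ and acts on it as the reflection in $Q$. Hence every element of $\Gamma'$ is the restriction of an element of $\Gamma(P)$.

In particular, distinct points of $P'$ are never $\Gamma'$-equivalent, so no mirror of $\Gamma'$ meets the interior of $P'$. But if a dihedral angle is not an integer submultiple of $\pi$, the group generated by the reflections in its sides has a mirror that cuts through it. Thus $P'$ is a Coxeter polytope, and by \textbf{\S}~\ref{sec:th1} the lattice $\Gamma' = \Gamma(P')$ lies in $\tH(\F)$.

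Finally, as its elements come from $\Gamma(P)$, the group $\Ad \Gamma'$ preserves $L \cap \h$, which is a full module in $\h_\F$. So $\Gamma'$ is arithmetic with ground field $\F$. \qed

\begin{thebibliography}{99}

\bibitem{Allcock} D.~Allcock, \textit{Infinitely many hyperbolic Coxeter groups through dimension $19$}, Geom. Topol. \textbf{10} (2006), 737--758.

\bibitem{BBKS} M.~Belolipetsky, N.~Bogachev, A.~Kolpakov, L.~Slavich, \textit{Subspace stabilisers in hyperbolic lattices}, arXiv:2105.06897.

\bibitem{BGV} N.~Bogachev, D.~Guschin, A.~Vesnin, \textit{On quasi-arithmeticity of hyperbolic gluings}, arXiv:2307.07000.

\bibitem{BK} N.~Bogachev, A.~Kolpakov, \textit{On faces of quasi-arithmetic Coxeter polytopes}, Int. Math. Res. Not. (2021), no.~4, 3078--3096; arXiv:2002.11445.

\bibitem{Bor87} R.~Borcherds, \textit{Automorphism groups of Lorentzian lattices}, J. Algebra \textbf{111} (1987), 133--153.

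\bibitem{BHC62} A.~Borel, Harish-Chandra, \textit{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{EM} V.~Emery, O.~Mila, \textit{Hyperbolic manifolds and pseudo-arithmeticity}, arXiv:1810.12837.

\bibitem{Knapp} A.\,W.~Knapp, \textit{Lie groups beyond an introduction}, 2nd ed., Progr. Math. \textbf{140}, Birkh\"auser, Boston, 2002.

\bibitem{Vin67} \`E.\,B.~Vinberg, \textit{Discrete groups generated by reflections in Lobachevskii spaces}, Mat. Sb. \textbf{72(114)} (1967), 471--488.

\bibitem{Vin71} \`E.\,B.~Vinberg, \textit{Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR-Izv. \textbf{5} (1971), 45--55.

\bibitem{Vin85} \`E.\,B.~Vinberg, \textit{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
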